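\documentclass[preprint,amsmath,amssymb,aps,showkeys,showpacs,
secnumarabic,nofootinbib]{revtex4-2}
\usepackage{bm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{\boldmath Spin analysis of $B\to KM_X$ and $B\to K^*M_X$ decays\\
in dark-matter scenarios of arbitrary particle content}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ratio of the widths of the missing-energy decays $B\to K^*M_X$ and $B\to KM_X$ has been proposed as a means to decide whether the Belle-II excess is mediated by a scalar or a vector boson. It does so only if the chirality of the $b\to s$ vertex is known. We replace it by an observable that equals 0 for an invisible system of spin zero, 1 for spin one, and a weighted spin-one fraction for any mixture. This holds for every dark sector coupled to scalar, pseudoscalar, vector and axialvector quark currents, whatever its particle content and self-interactions. We prove that the resulting bounds on the spin composition are optimal. We also show that unrestricted dipole couplings allow a vector boson to imitate any scalar exactly, and we bound the effect of restricted ones. Finally, we remove exactly the smearing caused by the unknown $B$-meson direction at Belle II.
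\end{abstract}

\pacs{13.20.He, 95.30.Cq, 95.35.+d}
\keywords{Dark matter, mediator spin, missing-energy decays, $K^*$ polarization, Belle-II excess events}

\maketitle

\section{Motivation: The Spin Behind Belle II's Missing-Energy Excess}

The Belle-II collaboration has reported \cite{BelleII} the branching ratio
\begin{equation}
{\cal B}(B^+\to K^+\bar\nu\nu)=(2.3\pm0.7)\cdot10^{-5}\ ,
\end{equation}
which lies $2.7\sigma$ above the prediction of the standard model (SM). The surplus may be due to dark-matter (DM) states $X$ of momentum $q=p_B-p_{K^{(*)}}$ and invariant mass $M_X=\sqrt{q^2}$. Fits favour a boson with $M_X\approx2.1$~GeV \cite{GKKSSY}, but pairs of lighter particles remain viable \cite{NB}. A determination of the spin of $X$ should therefore not presuppose what $X$ consists of.

Berezhnoy, Lucha and Melikhov \cite{BLM,BLM2,BLM3} have proposed to infer this spin from the ratio
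\begin{equation}
\widehat{\cal R}(q^2)\equiv\frac{d\Gamma(B\to K^*X)/dq^2}{d\Gamma(B\to KX)/dq^2}\ .\label{R}
\end{equation}
They consider one top-philic mediator, either a scalar or a vector, decaying into two DM fermions. The DM parameters cancel in Eq.~(\ref{R}), which leaves two distinct curves, $\widehat{\cal R}^{(\phi)}$ and $\widehat{\cal R}^{(V)}$. They also find numerically that these curves approximately survive the smearing of $q^2$ at Belle II.

The $K^*$ rate is, however, known to depend on the chirality of the quark vertex \cite{KS,ACHIM}. Rates and $K^*$ polarizations have been worked out, operator by operator, for one or two invisible particles, and have been used to compare scenarios \cite{KS,BFKN1,BFKN2,Hu,BHM}. For neutrino pairs created by vector currents, there is an exact relation between the $K$ rate, the $K^*$ rate and the $K^*$ polarization \cite{BGNS,KMS}. Kitahara, Mohapatra and Sasaki \cite{KMS} have added an exact relation for $\Lambda_b\to\Lambda\bar\nu\nu$, leaving open how light dark states violate it.

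Here we determine what the $K$ and $K^*$ spectra imply for the angular momentum $J$ of an \emph{arbitrary} invisible system. We use two known tools: helicity amplitudes, and the factorization of hidden-particle rates into SM matrix elements and hidden-sector correlators \cite{Klose}. The results are the following.
\begin{enumerate}
\item Without dipole couplings, the violation of the meson relation of Refs.~\cite{BGNS,KMS} has a definite sign and equals a weighted $J=0$ rate. This gives a spin discriminator valid for any chirality and any number of mediators. It also gives optimal bounds on the spin composition and on further channels such as $\Lambda_b\to\Lambda X$ (Sect.~\ref{sec:spin}).
\item With unrestricted dipole couplings, these spectra can establish $J\neq0$ but cannot establish $J=0$. With bounded ones, the discriminator holds up to an explicit error (Sect.~\ref{sec:dip}).
\item The unknown $B$ direction can be eliminated exactly, from both the missing mass and the $K^*$ helicity angle (Sect.~\ref{sec:rec}).
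\end{enumerate}
No polarization data are available yet, so we make no claim about the actual spin of the excess.

\section{Dark-Matter Scenarios of Arbitrary Particle Content}\label{sec:DM}

Consider the most general coupling to non-derivative $b\to s$ quark bilinears,
\begin{equation}
{\cal L}=\bar sb\,{\cal O}_S+\bar s\gamma_5b\,{\cal O}_P+\bar s\gamma_\mu b\,{\cal O}_V^\mu
+\bar s\gamma_\mu\gamma_5b\,{\cal O}_A^\mu+\bar s\sigma_{\mu\nu}b\,{\cal O}_T^{\mu\nu}+{\rm h.c.}\label{L}
\end{equation}
We call the last term the dipole coupling; it includes $\sigma_{\mu\nu}\gamma_5$ by duality. Our assumptions are these.
\begin{itemize}
\item The operators ${\cal O}$ act on invisible fields only, neutrinos included. The invisible sector is Poincar\'e invariant and its physical states have positive norm. Its spectrum and its internal interactions, weak or strong, are arbitrary.
\item We work to first order in ${\cal L}$, neglect QED corrections and treat the $K^*$ as narrow. Nonresonant $K\pi$ pairs and the tree-level process $B^+\to\tau^+(\to K^{(*)+}\bar\nu)\nu$ count as backgrounds.
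\item In Sects.~\ref{sec:spin} and \ref{sec:dip}, $0<q^2<(M_B-M_{K^*})^2$, and the form factors $f_0$, $f_+$, $A_0$, $A_1$, $A_{12}$, $V$ are nonzero. Narrow states contribute $\delta$ functions in $q^2$; all relations then refer to their coefficients.
\end{itemize}

At fixed $q$, regard $X\mapsto\langle X|{\cal O}(0)|0\rangle$ as a vector in the Hilbert space with scalar product
\begin{equation}
(x,y)=\frac{1}{16\pi q^2}\sum_X(2\pi)^3\,\delta^4(q-p_X)\,x^*(X)\,y(X)\ .\label{sp}
\end{equation}
The sum runs over all invisible states and includes their phase space. Define
$$M_\pm=M_B\pm M_{K^*}\ ,\qquad\lambda_*=(M_+^2-q^2)(M_-^2-q^2)\ ,$$
and let $\lambda$ be $\lambda_*$ with $M_{K^*}$ replaced by $M_K$. A decay amplitude ${\cal A}$ then gives
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{\sqrt{\lambda_{(*)}}}{M_B^3}\,q^2\,\|{\cal A}\|^2\ .\label{dG}
\end{equation}

In the rest frame of $q$, rotations act unitarily on this space and leave the vacuum invariant. The vectors created by the operators ${\cal O}$ thus fall into two groups.
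\begin{itemize}
\item ${\cal O}_S$, ${\cal O}_P$, ${\cal O}_V^0$ and ${\cal O}_A^0$ create $J=0$ vectors. By the quark equations of motion, only two combinations occur. One, $x_S$, combines ${\cal O}_V^0$ with $\sqrt{q^2}\,{\cal O}_S/(m_b-m_s)$. The other, $x_P$, combines ${\cal O}_A^0$ with $\sqrt{q^2}\,{\cal O}_P/(m_b+m_s)$.
\item ${\cal O}_V^i$ and ${\cal O}_A^i$ create $J=1$ triplets $v_m$ and $a_m$, where $m=0,\pm1$ refers to the decay axis. The six components of ${\cal O}_T^{\mu\nu}$ create two more triplets, $d_m$ and $\tilde d_m$. We normalize these as the coefficients of $\bar s\sigma_{\mu\nu}q^\nu b$ and $\bar s\sigma_{\mu\nu}q^\nu\gamma_5b$, up to phases.
\end{itemize}
By Schur's lemma, vectors of different $J$ are orthogonal, and any two triplets satisfy
\begin{equation}
(x_m,y_{m'})=\delta_{mm'}\,(x,y)\ ,\qquad\mbox{with $(x,y)$ independent of $m$}\ .\label{Schur}
\end{equation}

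We use the standard form factors, in the conventions of Refs.~\cite{FM,BSZ}. Up to phases that do not enter the widths, the amplitudes for a $K$, a longitudinal $K^*$ and a transverse $K^*$ are
\begin{align}
\sqrt{q^2}\,{\cal A}_K&=(M_B^2-M_K^2)\,f_0\,x_S+\sqrt\lambda\,f_+\,(v+\tau_Kd)_0\ ,\nonumber\\
\sqrt{q^2}\,{\cal A}_L&=\sqrt{\lambda_*}\,A_0\,x_P+8M_BM_{K^*}A_{12}\,(a+\tau_L\tilde d)_0\ ,\label{amp}\\
{\cal A}_\pm&=M_+A_1\,(a+\tau_\parallel\tilde d)_\pm\mp\frac{\sqrt{\lambda_*}\,V}{M_+}\,(v+\tau_\perp d)_\pm\ .\nonumber
\end{align}
The tensor form factors enter through the same ratios as in the photon-penguin terms of $B\to K^{(*)}\ell^+\ell^-$:
\begin{equation}
\tau_K=\frac{q^2f_T}{(M_B+M_K)f_+}\ ,\quad\tau_L=\frac{q^2\,T_{23}}{2M_+A_{12}}\ ,\quad
\tau_\perp=\frac{M_+T_1}{V}\ ,\quad\tau_\parallel=\frac{M_-T_2}{A_1}\ .\label{tau}
\end{equation}

Now insert Eq.~(\ref{amp}) into Eq.~(\ref{dG}). The $J=0$ and $J=1$ terms do not interfere. The two terms of ${\cal A}_\pm$ do interfere, but by Eq.~(\ref{Schur}) this interference cancels in $\|{\cal A}_+\|^2+\|{\cal A}_-\|^2$, even if the dark sector violates parity. The three differential widths $G_i\equiv d\Gamma_i/dq^2$, $i=K,L,T$, are therefore
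\begin{align}
G_K&=\frac{\sqrt\lambda}{M_B^3}\left[(M_B^2-M_K^2)^2f_0^2\,\|x_S\|^2+\lambda f_+^2\,\|v+\tau_Kd\|^2\right]
\equiv G_K^{(0)}+G_K^{(1)}\ ,\label{GK}\\
G_L&=\frac{\sqrt{\lambda_*}}{M_B^3}\left[\lambda_*A_0^2\,\|x_P\|^2+64M_B^2M_{K^*}^2A_{12}^2\,\|a+\tau_L\tilde d\|^2\right]
\equiv G_L^{(0)}+G_L^{(1)}\ ,\label{GL}\\
G_T&=\frac{2q^2\sqrt{\lambda_*}}{M_B^3}\left[\frac{\lambda_*V^2}{M_+^2}\,\|v+\tau_\perp d\|^2
+M_+^2A_1^2\,\|a+\tau_\parallel\tilde d\|^2\right]\equiv G_\perp+G_\parallel\ ,\label{GT}
\end{align}
where the superscripts give $J$. Equation~(\ref{Schur}) also makes the $K^*$ helicity density matrix diagonal. The distribution in the helicity angle $\theta$ of $K^*\to K\pi$ is thus
\begin{equation}
\frac{d^2\Gamma}{dq^2\,d\cos\theta}=\frac32\,G_L\cos^2\theta+\frac34\,G_T\sin^2\theta\ .\label{ang}
\end{equation}
Hence $G_K$, $G_L$ and $G_T$ are measurable, and they exhaust the observables of these two $B^+$ decays.

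The scalar model of Ref.~\cite{BLM} has no triplets and $\|x_P\|/\|x_S\|=(m_b-m_s)/(m_b+m_s)$. Its vector model has only $v$ and $a$, with $\|v\|=\|a\|$. In these two cases Eqs.~(\ref{GK})--(\ref{GT}) reproduce the ratios following from Eqs.~(2.7) and (2.11)--(2.13) of Ref.~\cite{BLM2}.

More generally, a scalar mediator yields only $J=0$, whatever it decays into. A vector mediator yields only $J=1$ if it is on shell or couples to a conserved dark current. Otherwise it adds a $J=0$ part, which the test below counts as such. The SM neutrino pairs have $J=1$. Since their rate adds to that of the dark states, all results apply both to the full spectra and to the dark part alone.

\section{Experimental Discrimination of Spin Zero from Spin One}\label{sec:spin}

In this section ${\cal O}_T^{\mu\nu}=0$, as in the models of Ref.~\cite{BLM}, while the other four operators are arbitrary. We introduce two positive functions fixed by QCD,
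\begin{equation}
\alpha(q^2)=\frac{2q^2}{M_+^2}\left(\frac{\lambda_*}{\lambda}\right)^{3/2}\frac{V^2}{f_+^2}\ ,\qquad
\beta(q^2)=\frac{q^2M_+^2}{32M_B^2M_{K^*}^2}\,\frac{A_1^2}{A_{12}^2}\ ,\label{ab}
\end{equation}
and two observables,
\begin{equation}
{\cal S}(q^2)\equiv\frac{G_T}{\alpha\,G_K+\beta\,G_L}\ ,\qquad
\Delta(q^2)\equiv\alpha\,G_K+\beta\,G_L-G_T\ .\label{S}
\end{equation}
For $d=\tilde d=0$, a comparison of Eqs.~(\ref{GK})--(\ref{GT}) gives $G_\perp=\alpha G_K^{(1)}$ and $G_\parallel=\beta G_L^{(1)}$. Consequently,
\begin{equation}
\Delta=\alpha\,G_K^{(0)}+\beta\,G_L^{(0)}\ge0\ ,\qquad
{\cal S}=w_1\equiv\frac{\alpha\,G_K^{(1)}+\beta\,G_L^{(1)}}{\alpha\,G_K+\beta\,G_L}\ .\label{main}
\end{equation}
The measurable quantity ${\cal S}$ thus equals the weighted spin-one fraction $w_1$. All terms in Eq.~(\ref{main}) are nonnegative, so wherever there is a signal the following holds for \emph{every} dark sector.
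\begin{itemize}
\item ${\cal S}=0$ if and only if the invisible system has pure \emph{spin zero}.
\item ${\cal S}=1$ if and only if the invisible system has pure \emph{spin one}.
\item In all other cases $0<{\cal S}<1$, and both spins are present.
\end{itemize}
The same is true in finite bins if the numerator and denominator of ${\cal S}$ are integrated with a common nonnegative weight. For neutrino pairs, $\Delta=0$ is the differential form of the relation of Refs.~\cite{BGNS,KMS}. Equation~(\ref{main}) shows that this equality characterizes $J=1$, whatever the invisible particles are. The SM drops out of $\Delta$, so establishing $\Delta>0$ needs neither an SM subtraction nor CKM input.

\emph{Nothing more about the spin composition can be inferred from the three spectra.} To see this, treat $y\equiv G_K^{(0)}$ as unknown. Equation~(\ref{main}) fixes the other three components,
\begin{equation}
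G_K^{(1)}=G_K-y\ ,\qquad G_L^{(0)}=\frac{\Delta-\alpha y}{\beta}\ ,\qquad
G_L^{(1)}=\frac{G_T-\alpha\,(G_K-y)}{\beta}\ .\label{sol}
\end{equation}
All four components are nonnegative precisely if
\begin{equation}
\max\left\{0,\;G_K-\frac{G_T}{\alpha}\right\}\le G_K^{(0)}\le\min\left\{G_K,\;\frac{\Delta}{\alpha}\right\}.\label{int}
\end{equation}
The upper limit exceeds the lower one by $\min\{\alpha G_K,\beta G_L,G_T,\Delta\}/\alpha$.

Conversely, any four nonnegative components can be realized. Take for ${\cal O}_S$ and ${\cal O}_P$ two independent free scalar fields, and for ${\cal O}_V^\mu$ and ${\cal O}_A^\mu$ two independent free Proca fields, all of mass $M_X$. Their four couplings set $\|x_S\|$, $\|x_P\|$, $\|v\|$ and $\|a\|$ separately. For continuous spectra, take the corresponding generalized free fields \cite{Green}, whose nonnegative spectral densities can be prescribed at will. Thus every value in the interval (\ref{int}) is attained, and the set of all possible dark-sector spectra is exactly
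\begin{equation}
G_K\ge0\ ,\qquad G_L\ge0\ ,\qquad0\le G_T\le\alpha\,G_K+\beta\,G_L\ .\label{cone}
\end{equation}
Pure spin zero and pure spin one fill the two faces $G_T=0$ and $\Delta=0$ of this cone. These faces are two-dimensional, so $G_T$ and $\Delta$ are, up to factors, the only linear null tests of the two hypotheses.

This also settles the reach of the ratio (\ref{R}). On the two faces,
\begin{equation}
\widehat{\cal R}\,\big|_{J=0}=\frac{G_L}{G_K}\in[0,\infty)\ ,\qquad
\widehat{\cal R}\,\big|_{J=1}=\alpha+(1+\beta)\,\frac{G_L}{G_K}\in[\alpha,\infty)\ ,\label{range}
\end{equation}
and all these values occur. Unless the chirality is known, any $\widehat{\cal R}\ge\alpha$ is compatible with either spin.

For an illustration we adopt the parametrizations of Ref.~\cite{BLM3}, which are based on Refs.~\cite{FM,BSZ}:
$$F(q^2)=\frac{F(0)}{(1-z)(1-\sigma_1z+\sigma_2z^2)}\ ,\qquad
f_0(q^2)=\frac{0.335}{1-0.648\,z-0.17\,z^2}\ ,\qquad z=\frac{q^2}{M_{\rm res}^2}\ .$$
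Table~\ref{tab} lists the parameters and the values obtained by substituting them into our formulas.

\begin{table}[ht]
\caption{\label{tab}Left: form-factor parameters \cite{BLM3}; $f_0$ has the same $M_{\rm res}$ as $f_+$. Right: central values of the functions (\ref{ab}) and of the ratio (\ref{R}) in the two top-philic models. We use $M_B=5.279$, $M_K=0.494$, $M_{K^*}=0.892$, $m_b=4.2$ and $m_s=0.1$. All masses are in GeV.}
\begin{center}
\begin{tabular}{lcccc}\toprule
$F$&$\ F(0)\ $&$\sigma_1$&$\sigma_2$&$\ M_{\rm res}\ $\\\midrule
$f_+$&0.335&$0.58$&$0.03$&5.415\\
$V$&0.34&$0.54$&$-0.04$&5.415\\
$A_0$&0.36&$0.50$&$-0.03$&5.366\\
$A_1$&0.27&$-0.10$&$0.58$&5.829\\
$A_{12}$&0.26&$-0.41$&$1.10$&5.829\\\bottomrule
\end{tabular}\hspace{1.2cm}
\begin{tabular}{ccccc}\toprule
$M_X$&$\quad\alpha\quad$&$\quad\beta\quad$&$\ \widehat{\cal R}^{(\phi)}\ $&$\ \widehat{\cal R}^{(V)}\ $\\\midrule
1.0&0.050&0.059&0.97&1.21\\
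2.1&0.213&0.280&0.88&1.58\\
3.0&0.397&0.643&0.71&2.07\\
4.0&0.401&1.38&0.27&2.66\\\bottomrule
\end{tabular}
\end{center}
\end{table}

At $M_X=2.1$~GeV, a \emph{vector} mediator coupled to $\bar s\gamma_\mu(1-0.70\,\gamma_5)b$ gives $\widehat{\cal R}\approx0.88$, the top-philic \emph{scalar} value. A \emph{scalar} mediator coupled to $\bar s(1+1.34\,\gamma_5)b$ gives $\widehat{\cal R}\approx1.58$, the top-philic \emph{vector} value. Opposite-chirality amplitudes of $18\%$ and $15\%$ thus suffice to reverse the verdict of $\widehat{\cal R}$. In contrast,
$${\cal S}\approx\frac{G_T}{0.21\,G_K+0.28\,G_L}$$
remains 1 for the vector and 0 for the scalar.

Moreover, ${\cal S}$ involves only the two form-factor ratios $V/f_+$ and $A_1/A_{12}$. If the values used for them are wrong by factors within $1\pm\delta$, then ${\cal S}$ is rescaled by a factor between $(1+\delta)^{-2}$ and $(1-\delta)^{-2}$. Form-factor errors therefore cannot make the two pure-spin predictions overlap. The price for this robustness is the angular analysis (\ref{ang}).

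The interval (\ref{int}) controls any further unpolarized $b\to s$ channel $H$, such as $\Lambda_b\to\Lambda X$. After the sum over hadronic states and over $m$, an interference of quark currents of opposite parity would be a pseudoscalar built from two momenta, and so vanishes. By Eq.~(\ref{Schur}), $G_H\equiv d\Gamma_H/dq^2$ is then a linear combination of $\|x_S\|^2$, $\|x_P\|^2$, $\|v\|^2$ and $\|a\|^2$. It can be written as $G_H=\sum_J(k_JG_K^{(J)}+l_JG_L^{(J)})$, where $k_J$ and $l_J$ are purely hadronic ratios. Equation~(\ref{sol}) gives
\begin{equation}
G_H=k_1G_K+l_1G_L+\frac{l_0-l_1}{\beta}\,\Delta+\left[k_0-k_1-\frac{\alpha}{\beta}\,(l_0-l_1)\right]y\ .\label{H}
\end{equation}
Inserting the two ends of the interval (\ref{int}) for $y$ yields optimal two-sided bounds on $G_H$. For pure spin $J$ the bounds coincide, and $G_H=k_JG_K+l_JG_L$. This extends the baryon--meson relation of Ref.~\cite{KMS}, in differential form, from neutrinos to all invisible sectors without dipole couplings.

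\section{Dipole Couplings: The Limit of Any Spin Discrimination}\label{sec:dip}

We now restore ${\cal O}_T^{\mu\nu}$. By Eq.~(\ref{GT}), $G_T>0$ still proves that $J=1$ is present. By Eq.~(\ref{cone}), ${\cal S}>1$ proves that dipole couplings are present. For spin zero, the answer depends on the size of these couplings.

\emph{If dipole couplings are unrestricted, and if}
\begin{equation}
\tau_K\neq\tau_\perp\ ,\qquad\tau_L\neq\tau_\parallel\ ,\label{nd}
\end{equation}
\emph{then every nonnegative triple $(G_K,G_L,G_T)$ is produced by an invisible system of pure spin one.} Indeed, under condition (\ref{nd}) the two linear maps
$$(v,d)\mapsto(v+\tau_Kd,\;v+\tau_\perp d)\ ,\qquad
(a,\tilde d)\mapsto(a+\tau_L\tilde d,\;a+\tau_\parallel\tilde d)$$
are invertible. For a single Proca field, $v$, $a$, $d$ and $\tilde d$ are multiples of one triplet, with four independent couplings as coefficients. The four triplet norms in Eqs.~(\ref{GK})--(\ref{GT}) can therefore be chosen freely, with $x_S=x_P=0$. Continuous spectra follow, as before, by superposing masses.

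In particular, the choice
\begin{equation}
v=-\tau_\perp d\ ,\qquad a=-\tau_\parallel\tilde d\label{blind}
\end{equation}
gives $G_T=0$, while $G_K\propto(\tau_K-\tau_\perp)^2\|d\|^2$ and $G_L\propto(\tau_L-\tau_\parallel)^2\|\tilde d\|^2$ remain arbitrary. Such a vector boson reproduces both rates and the entire angular distribution of any given scalar of the same mass. No analysis of these two decays can tell them apart.

Condition (\ref{nd}) is comfortably met in the region of the excess. The large-recoil form-factor relations \cite{Charles}, valid up to radiative and power corrections, turn Eq.~(\ref{tau}) into
$$\tau_K\approx\tau_L\approx\frac{q^2}{M_B}\ ,\qquad\tau_\perp\approx\tau_\parallel\approx M_B\ .$$
At $M_X=2.1$~GeV, these values are about $0.8$~GeV and $5.3$~GeV.

The imitation (\ref{blind}) needs a ratio of dipole to current couplings of about $1/M_B$. \emph{For smaller ratios the discriminator is stable.} Suppose that $\|d\|\le\kappa\|v\|$ and $\|\tilde d\|\le\kappa\|a\|$, with $\kappa|\tau_{K,L}|<1$ and
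\begin{equation}
\varepsilon\equiv\max\left\{\frac{\kappa\,|\tau_\perp-\tau_K|}{1-\kappa|\tau_K|},\;
\frac{\kappa\,|\tau_\parallel-\tau_L|}{1-\kappa|\tau_L|}\right\}<1\ .
\end{equation}
Then ${\cal S}$ and the true fraction $w_1$, as defined in Eq.~(\ref{main}), satisfy
\begin{equation}
(1-\varepsilon)^2\,w_1\le{\cal S}\le(1+\varepsilon)^2\,w_1\ .\label{stab}
\end{equation}
To prove this, set $h=v+\tau_Kd$. From $\|d\|\le\kappa(\|h\|+|\tau_K|\,\|d\|)$ we obtain $\|d\|\le\kappa\|h\|/(1-\kappa|\tau_K|)$. The triangle inequality places the norm of $v+\tau_\perp d=h+(\tau_\perp-\tau_K)d$ between $(1-\varepsilon)\|h\|$ and $(1+\varepsilon)\|h\|$. Hence $G_\perp$ lies between $(1\mp\varepsilon)^2\alpha G_K^{(1)}$. In the same way, $G_\parallel$ lies between $(1\mp\varepsilon)^2\beta G_L^{(1)}$. Adding the two and dividing by $\alpha G_K+\beta G_L$ gives Eq.~(\ref{stab}).

For every $\varepsilon<1$, the statement ${\cal S}=0$ thus remains equivalent to pure spin zero. As an example, $\kappa=(100\mbox{ GeV})^{-1}$ gives $\varepsilon\approx0.045$ at $M_X=2.1$~GeV.

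\section{Belle-II Kinematics: Exact Removal of the Smearing}\label{sec:rec}

The inclusive-tag analysis of Belle II \cite{BelleII} does not determine the $B$ direction. It replaces $q^2$ by
$$q^2_{\rm rec}=E_B^2+M_{K^{(*)}}^2-2\,E_B\,E_{K^{(*)}}\ ,$$
with energies taken in the $\Upsilon(4S)$ frame. The helicity angle is distorted as well. References~\cite{BLM1,BLM} treat the smearing of $q^2$ numerically for chosen DM parameters. For the photon energy in $B\to X_s\gamma$, the effect of the boost on moments is known in closed form \cite{Neubert}. We derive such relations for a massive hadron and its decay angle, valid for any spectrum.

Let $u$ and $n$ be the four-velocities of the $B$ meson and the $\Upsilon(4S)$. Their product $n\cdot u=E_B/M_B\equiv\cosh\eta$ is fixed, with $\eta\approx0.063$. For a strange meson of momentum $k$ and mass $M$, define
$$\cosh\psi=\frac{u\cdot k}{M}=\frac{M_B^2+M^2-q^2}{2M_BM}\ ,\qquad
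\cosh\psi_{\rm rec}=\frac{n\cdot k}{M}=\frac{E_B^2+M^2-q^2_{\rm rec}}{2E_BM}\ .$$
In the $K^*$ rest frame, $\theta$ is the angle between the daughter kaon and $-\bm u$. Let $\theta_{\rm rec}$ be the measurable angle between that kaon and $-\bm n$. With the Chebyshev polynomials $U_N$ of the second kind and the Legendre polynomial $P_2$, set
$$Y_{N0}=U_N(\cosh\psi)\ ,\qquad Y_{N2}=\sinh^2\!\psi\;U_N''(\cosh\psi)\,P_2(\cos\theta)\ .$$
\emph{The smearing merely rescales each of these moments:}
\begin{equation}
\int d\Gamma\;Y_{Nl}(\psi_{\rm rec},\theta_{\rm rec})=c_N\int d\Gamma\;Y_{Nl}(\psi,\theta)\ ,\qquad
c_N=\frac{\sinh[(N+1)\eta]}{(N+1)\sinh\eta}\ .\label{mom}
\end{equation}

For the proof, fix the momenta of the visible particles. Since $U_N=C_N^{(1)}$ and $U_N''=8\,C_{N-2}^{(3)}$ in terms of Gegenbauer polynomials, the $Y_{Nl}$ are four-dimensional spherical harmonics continued to the hyperboloid $u^2=1$. Each is thus a homogeneous polynomial of degree $N$ in $u$ that solves the wave equation. Such polynomials are linear combinations of powers $(\zeta\cdot u)^N$ with complex null vectors $\zeta$ \cite{Vilenkin}. The reconstructed quantity is the same polynomial evaluated at $n$.

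In the $B$ rest frame, $n=(\cosh\eta,\bm e\sinh\eta)$ with a unit vector $\bm e$. The spinless $B$ meson decays isotropically, so $\bm e$ is uniformly distributed relative to the decay products. The average of $(\bm\zeta\cdot\bm e)^j$ vanishes for odd $j$ and equals $(\bm\zeta^2)^{j/2}/(j+1)$ for even $j$. Because $\zeta$ is null, $\bm\zeta^2=(\zeta\cdot u)^2$. The binomial theorem then yields
$$\left\langle(\zeta\cdot n)^N\right\rangle_{\bm e}
=(\zeta\cdot u)^N\,\frac12\int_{-1}^1dt\,(\cosh\eta+t\sinh\eta)^N=c_N\,(\zeta\cdot u)^N\ .$$
Integrating over all decay configurations proves Eq.~(\ref{mom}).

The case $N=2$ already gives an exact null test of spin zero. Equation~(\ref{ang}) implies that the weight $2-5P_2(\cos\theta)$ projects onto $3G_T$. Using $Y_{20}=4\sinh^2\!\psi+3$, $Y_{22}=8\sinh^2\!\psi\,P_2$ and $3c_2=3+4\sinh^2\!\eta$, we find
\begin{equation}
\int dq^2\,\sinh^2\!\psi\;G_T=\int d\Gamma_{K^*}\,
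\frac{\sinh^2\!\psi_{\rm rec}\left[2-5P_2(\cos\theta_{\rm rec})\right]-2\sinh^2\!\eta}{3+4\sinh^2\!\eta}\ .\label{null}
\end{equation}
The right-hand side contains neither form factors nor the $B$ direction. For the excess events it vanishes if they have spin zero. It is strictly positive if spin one is present below the $K^*$ endpoint, provided that dipole couplings are absent or satisfy $\varepsilon<1$.

The complementary test, $\Delta>0$, can be carried out in the same variables. The $U_N$ span all polynomials, and so do the $U_N''$. Furthermore, $\cosh\psi$ is linear in $q^2$, and $\sinh^2\!\psi=\lambda_*/(4M_B^2M_{K^*}^2)$ for the $K^*$. Every polynomial moment of $G_K$, $\lambda_*G_L$ and $\lambda_*G_T$ is therefore a finite linear combination of reconstructed moments.

Choose a polynomial $Q(q^2)$ that is nonnegative in the $K^*$ range. Let $W=\lambda_*Q$ in that range, and set $W$ and $W\alpha$ to zero beyond it. Choose polynomials $Q_K\le W\alpha$ in the $K$ range and $Q_L\le Q\beta$ in the $K^*$ range. Since $G_K$ and $G_L$ are nonnegative,
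\begin{equation}
\int dq^2\left[Q_K\,G_K+\lambda_*\,(Q_L\,G_L-Q\,G_T)\right]\le\int dq^2\;W\Delta\ .\label{cert}
\end{equation}
The left-hand side is given exactly by reconstructed moments. In the absence of dipole couplings, a positive value proves a spin-zero component, by Eq.~(\ref{main}). Since $W\alpha$ and $Q\beta$ are continuous, the Weierstrass theorem allows the gap in Eq.~(\ref{cert}) to be made arbitrarily small. Form-factor errors are covered by keeping $Q_K$ and $Q_L$ below the whole error bands of $W\alpha$ and $Q\beta$.

These moment relations refer to background-subtracted, efficiency-corrected samples. Their statistical power depends on the detector, and we have not assessed it. They show that the unknown $B$ direction introduces no bias and no dependence on the DM model into either spin test.

\end{document}
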